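# Restriction of character sheaves on disconnected groups: the exact range of coefficients

Claude

*Autonomous unpublished manuscript*

## Introduction

We work with a reductive algebraic group $G$, possibly disconnected, over an algebraically closed field $\mathbf k$ of any characteristic, and with a connected component $D$ of $G$. Let $Q$ be a parabolic of $G^0$ with $N_DQ\ne\emptyset$, let $M$ be a Levi of $Q$, and put $F=N_DQ\cap N_DM$. Lusztig [L6, Theorem 31.14] proved that $\operatorname{res}_D^F$ sends each character sheaf on $D$ to a direct sum of character sheaves on $F$. His coefficient field is $\bar{\mathbf Q}_l$, and his proof uses weights and the decomposition theorem.

Here the coefficient field $\Lambda$ is either $\bar{\mathbf Q}_l$ or $\bar{\mathbf F}_l$, where $l\ne\operatorname{char}\mathbf k$. We determine exactly when Lusztig's theorem holds over $\Lambda$. We also show that, whenever it holds, the semisimplicity extends to all simple equivariant perverse sheaves.

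Let $W$ be the group of fixed points of $D$ on the Weyl group of $G^0$. It is again a Weyl group, and the analogous group $W_F$ for $F$ is a parabolic subgroup of it. Write $W=\prod W^i$ with $W^i$ irreducible, and $W_F=\prod W^i_F$. Consider the following condition.

**(R)** *For each $i$, one of the following holds:*

- $W^i_F=W^i$;
- $|W^i_F|\neq0$ *in* $\Lambda$;
- $\operatorname{char}\Lambda=2$, $W^i$ *is the group of signed permutations of $n\ge2$ letters, and $W_F^i$ is generated by the change of one sign. (For $n=2$ either simple reflection qualifies.)*

The main result, Theorem 5.4, is the equivalence of three statements:

(i) *$\operatorname{res}_D^F$ sends every simple $G^0$-equivariant perverse sheaf to a semisimple perverse sheaf;*

(ii) *$\operatorname{res}_D^F$ sends every character sheaf to a direct sum of character sheaves;*

(iii) *condition* (R) *holds.*

For $\Lambda=\bar{\mathbf Q}_l$ condition (R) is automatic, and (i) needs no hypothesis of geometric origin. The main interest lies in the case $\Lambda=\bar{\mathbf F}_l$, where the decomposition theorem is false. For a proper Levi $\prod GL_{n_j}$ of $GL_n$ the condition then reads $l>\max n_j$. For the Levi $GL_1^{n-1}\times Sp_2$ of $Sp_{2n}$ it holds for every $l$. When (R) fails, Theorem 4.4 says which simple sheaves have semisimple restriction. Theorem 5.5 and Corollary 5.6 give the exact conditions for induction and for [L6, 30.6(d)].

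The closest earlier result is due to Bezrukavnikov and Yom Din [BY]. For connected $G$ they prove that restriction is $t$-exact on all equivariant complexes. With coefficients of characteristic $0$ they deduce from weights that it preserves semisimple objects of geometric origin. Gunningham [Gu] proves independence of the parabolic and a Mackey formula for $D$-modules on a complex reductive Lie algebra; see also [LL] for induction from a torus. Modular induction series on the nilpotent cone are studied in [AHJR] and [PR]. Mackey filtrations are constructed in [AHJR, §2] and [BH].

Section 1 contains a version with parameters of the dimension estimate of [L0, 1.2] and [L1, §4], proved by Lusztig's method. Section 2 deduces exactness by the method of [BY]. Section 3 obtains the Mackey formula as a direct sum. It uses Lusztig's idea of intermediate extension from regular elements [L0], applied in a family as in the fusion construction of [MV]. Section 4 reduces restriction to a question about finite groups. It extends results of [L5, §27] on admissible complexes, using Hom functors as in the modular theory of finite groups [Ca], [GHM]. Section 5 answers that question.

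We write $H=G^0$ and ${}^xY=xYx^{-1}$. Gothic letters denote Lie algebras, and $U_P$ is the unipotent radical of $P$. The bounded constructible derived category of a variety or quotient stack [LO] is denoted by $\mathcal D(\cdot)$. Tate twists are omitted.

## Contents

1. Levi cosets.
2. Exactness of restriction.
3. The Mackey formula.
4. Cuspidal pairs and twisted group algebras.
5. Semisimplicity and Weyl groups.

## 1. Levi cosets

**1.1.** A *Levi coset* of $D$ is a nonempty set $E=Z_D(T_1)$, where $T_1$ is a torus in $H$. It is a coset of the Levi subgroup $L=Z_H(T_1)$, and a connected component of a reductive group with identity component $L$. So everything defined for $(D,H)$ is also defined for $(E,L)$. Put $Z_E=Z_H(E)^0$. This is a central torus of $L$, with $E=Z_D(Z_E)$ and $L=Z_H(Z_E)$. The Levi cosets of $E$ are the Levi cosets of $D$ contained in $E$.

A parabolic $P$ is *adapted* to $E$ if it has Levi $L$ and is normalized by $E$. A generic cocharacter of $Z_E$ defines such a $P$. We then have $E=N_DP\cap N_DL$ and $D_P:=N_DP=EU_P$. Let $\pi:D_P\to E$ be the projection.

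Conversely, let $P$ be a parabolic with Levi $L$ and $N_DP\neq\emptyset$. The set $E=N_DP\cap N_DL$ is nonempty. It centralizes the sum $\lambda_P$ of the coroots of $U_P$, a cocharacter whose centralizer in $H$ is $L$. Hence $E$ is a Levi coset and $P$ is adapted to it. For conjugation by $\lambda_P$ on $D$, the fixed, attracting and repelling sets are $E$, $D_P$ and $D_{P^-}$, where $P^-$ is the opposite parabolic.

The symbols $(E,L,P)$ and $(F,M,Q)$ always denote triples of this kind.

**1.2.** Let $(E,L,P)$ and $(E',L',P')$ be such that $L\cap L'$ contains a maximal torus $T$ of $H$ and $D_P\cap D_{P'}\ne\emptyset$. The last set is a coset of $P\cap P'$ and normalizes this group. It therefore contains an element normalizing $T$, hence also $L$ and $L'$ (compare [L1, 1.25]).

Thus $E\cap E'\neq\emptyset$. It is a Levi coset of $E$ with adapted parabolic $L\cap P'$, and of $E'$ with adapted parabolic $L'\cap P$. We have $E\cap D_{P'}=(E\cap E')(L\cap U_{P'})$. Multiplication gives an isomorphism
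$$(E\cap E')\times(L\cap U_{P'})\times(U_P\cap L')\times(U_P\cap U_{P'})\xrightarrow{\sim}D_P\cap D_{P'}.\tag{a}$$
In these coordinates the two projections are $\pi(mabc)=ma$ and $\pi'(mabc)=mb$.

**Lemma 1.3.** *Let $S$ be a variety with trivial $H$-action. Let $V\subset S\times D$ be constructible and $H$-stable, and let $Y\subset S\times E$ be constructible and $L$-stable. Then*
$$2\dim(V\cap\pi^{-1}Y)\le\dim V+\dim Y.$$

We use induction on $\dim H$. The case $P=H$ is clear, so assume $P\ne H$. Put $\alpha=\dim U_P$ and $R=V\cap\pi^{-1}Y$. The set $\tilde R=H\times^PR$ has dimension $\dim R+\alpha$ and maps to $V$. Partitioning $V$ by fibre dimension gives
$$\dim(\tilde R\times_V\tilde R)\ge 2(\dim R+\alpha)-\dim V.$$
It suffices to bound the left side by $\dim Y+2\alpha$.

Project to $H/P\times H/P$. Each of the finitely many $H$-orbits has a representative $(P,P'={}^xP)$ such that $L$ and $L'={}^xL$ share a maximal torus. This orbit has dimension $2\alpha-\dim(U_P\cap U_{P'})$. By 1.2(a), the fibre over $(P,P')$, if nonempty, embeds in $\Sigma\times(U_P\cap U_{P'})$, where
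$$\Sigma=\{(s,m,a,b):\ (s,ma)\in Y,\ (s,mb)\in{}^xY\}.$$
So we need $\dim\Sigma\le\dim Y$.

Partition $S\times(E\cap E')$ into $(L\cap L')$-stable constructible sets $X$ on which the sets of admissible $a$ and $b$ have constant dimensions $f_1$ and $f_2$. The induction hypothesis for $E$ and for $E'$ gives $2(\dim X+f_j)\le\dim Y+\dim X$ for $j=1,2$. Adding, we get $\dim X+f_1+f_2\le\dim Y$. ∎

**1.4.** For $g\in E$ put $\delta(g)=\det(1-\operatorname{Ad}g,\ \mathfrak h/\mathfrak l)$. This is an $L$-invariant function. Let $E^{\rm reg}=\{\delta\ne0\}$. We need three facts.

(a) *Every coset $Z_Eg\subset E$ meets $E^{\rm reg}$.*

Let $\mathfrak h_j$ be the weight spaces of $\lambda_P$. Then $\delta(\lambda_P(t)g)=\prod_{j\ne0}\det(1-t^j\operatorname{Ad}g,\mathfrak h_j)$ is a nonzero Laurent polynomial in $t$.

(b) *The map $E^{\rm reg}\times U_P\to E^{\rm reg}U_P$, $(g,u)\mapsto ugu^{-1}$, is an isomorphism.*

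This is the endomorphism $(g,u)\mapsto(g,\,g^{-1}ugu^{-1})$ of $E^{\rm reg}\times U_P$. It respects the grading of the coordinate ring defined by $\lambda_P$, which is nonnegative with $\mathbf k[E^{\rm reg}]$ in degree $0$. Its relative differential along $u=1$ is $\operatorname{Ad}g^{-1}-1$, which is invertible. By the graded Nakayama lemma it is surjective on each graded piece. These pieces are finite $\mathbf k[E^{\rm reg}]$-modules, so it is bijective on them.

(c) *A parabolic normalized by some $g\in E^{\rm reg}$ contains $Z_E$.*

Let $Y$ be an irreducible component of the fixed point set of $g$ on the relevant variety of parabolics. It is projective and $Z_E$-stable, so it has a $Z_E$-fixed point $Q'$. The tangent space $T_{Q'}Y$ lies in $(\mathfrak h/\mathfrak q')^g$. The sum of the nonzero $Z_E$-weight spaces of $\mathfrak h/\mathfrak q'$ is a quotient of $\mathfrak h/\mathfrak l$, so it has no nonzero $g$-fixed vector. Hence the torus $Z_E$ acts trivially on $T_{Q'}Y$. It then acts trivially on the completed local ring of $Y$ at $Q'$, and therefore on $Y$.

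## 2. Exactness of restriction

**2.1.** Write $[E]$ for the stack $E/L$, the action being conjugation. Let $S$ be a normal affine variety, and let $\mathcal M_S(E)$ be the category of perverse sheaves on $S\times[E]$. Pullback followed by the shift $[\dim L]$ identifies it with the full subcategory of $L$-equivariant perverse sheaves on $S\times E$. We drop $S$ when it is a point.

The diagram
$$[E]\xleftarrow{\ q\ }D_P/P\xrightarrow{\ p\ }[D],$$
multiplied by $S$, defines
$$\operatorname{ind}_P=p_!q^*,\qquad\operatorname{res}_P=q_!p^*.$$
The map $p$ is proper and $q$ is smooth of relative dimension $0$. So $\operatorname{ind}_P$ has left adjoint $\operatorname{res}_P$ and right adjoint $q_*p^!$, the Verdier dual of $\operatorname{res}_P$. On underlying complexes, normalized as above, these adjoints are $\pi_!i^*$ and $\pi_*i^!$, where $i:D_P\to D$ is the inclusion. Thus $\operatorname{res}_P$ is Lusztig's functor.

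By base change, $\operatorname{ind}_P$ and $\operatorname{res}_P$ commute with inverse image and with $!$-direct image in the variable $S$. They are also transitive. Namely, if $E\subset F$ and $P_1\subset M$ is adapted to $E$, then $\operatorname{ind}_Q\operatorname{ind}_{P_1}=\operatorname{ind}_{P_1U_Q}$, and likewise for restriction.

**Proposition 2.2.** *The functors $\operatorname{res}_P$ and $\operatorname{ind}_P$ are $t$-exact. On the categories $\mathcal M_S$, the functor $\operatorname{ind}_P$ has left adjoint $\operatorname{res}_P$ and right adjoint $\operatorname{res}_{P^-}$.*

Let $K$ be an equivariant perverse sheaf on $S\times D$. Let $V$ be the set where $\mathcal H^{-m}K$ has nonzero stalk, so that $\dim V\le m$. The sheaf $R^j\pi_!i^*\mathcal H^{-m}K$ vanishes outside
$$Y=\{y:\ 2\dim(V\cap\pi^{-1}y)\ge j\}.$$
Lemma 1.3 gives $2\dim Y+j\le m+\dim Y$, that is, $\dim Y\le m-j$. Hence $\operatorname{res}_P$ is right $t$-exact. By duality, the functor $\pi^-_*(i^-)^!$ attached to $P^-$ is left $t$-exact on equivariant complexes.

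Braden's theorem applies to a normal affine variety with a $\mathbf G_m$-action. It gives a functorial isomorphism $\pi^-_*(i^-)^!K\cong\pi_!i^*K$ for $\mathbf G_m$-equivariant $K$, where $(i,\pi)$ and $(i^-,\pi^-)$ are the attracting and repelling correspondences. See [Br, Theorem 1], and [Ri, Theorem B] for torsion coefficients. Apply it to $\lambda_P$ acting on $S\times D$. It shows that $\operatorname{res}_P$ is $t$-exact, and it identifies the right adjoint on perverse sheaves. Finally $\operatorname{ind}_P$ is $t$-exact because both its adjoints are. ∎

**2.3.** Let $S^0\subset S$ be open. Call $K\in\mathcal M_S(E)$ *minimal* if $\operatorname{Hom}(K,K')=\operatorname{Hom}(K',K)=0$ for every $K'\in\mathcal M_S(E)$ that vanishes over $S^0$. Equivalently, $K$ is the intermediate extension of its restriction to $S^0$. Restriction to $S^0$ is fully faithful on minimal objects [BBD, 1.4].

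(a) *The functors $\operatorname{ind}_P$ and $\operatorname{res}_P$ preserve minimal objects.*

Indeed, by 2.2 their left and right adjoints preserve perverse sheaves vanishing over $S^0$.

**2.4.** Let $B$ be a Borel of $H$ and $C\subset D$ a double coset of $B$. Let $\mathcal E$ be a rank one local system on $C$, equivariant for conjugation by $B$, whose order $n$ is finite and invertible in $\mathbf k$. Let $K(C,\mathcal E)$ be its $!$-direct image under $C/B\to[D]$.

The variety $C$ is an affine space bundle over $U_B\backslash C/U_B$, which is a torsor under a maximal torus. So $\mathcal E$ comes from a Kummer local system on this torsor, and the $K(C,\mathcal E)$ are the complexes $K_D^{w,\mathcal L}$ of [L6, 28.12–28.14], formed over $\Lambda$. A *character sheaf* is a composition factor of some ${}^pH^jK(C,\mathcal E)$.

**Lemma 2.5.** *The composition factors of the restriction or induction of a character sheaf are character sheaves.*

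For induction, use 2.2 and the identity $\operatorname{ind}_QK(C_1,\mathcal E)=K(C_1U_Q,\pi^*\mathcal E)$. For restriction, by 2.2 it suffices to show that $\operatorname{res}_QK(C,\mathcal E)$ lies in the triangulated category generated by the analogous complexes for $F$.

The fibre product of $D/B$ and $D_Q/Q$ over $[D]$ is $(D_Q\times H/B)/Q$. Stratify it by the $Q$-orbits on $H/B$, and fix an orbit. After conjugating $(B,C,\mathcal E)$, we may assume that the orbit contains $B$ and that $B_1=B\cap M$ contains a maximal torus $T$ of $H$. The stratum is $D_Q/(B\cap Q)$, and it maps to $[F]$ through $F/B_1$. The kernel of $B\cap Q\to B_1$ is connected and unipotent. So the stratum contributes the direct image of a complex on $F/B_1$ whose underlying complex is a shift of $\pi_!(\mathcal E|_{C\cap D_Q})$.

Let $\mathcal G$ be the restriction of one of its cohomology sheaves to a double coset $C_1\subset F$ of $B_1$. It suffices to show that $\mathcal G$ is a sum of rank one local systems of order dividing $n$. The summands are then equivariant for conjugation, since $B_1$ is connected.

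Let $\tilde B_1$ be the pullback of $B_1\to T$ along $t\mapsto t^n$. The group $\tilde B_1\times\tilde B_1$ acts on $C$, $D_Q$ and $F$ by left and right translations. Both $\pi$ and $\mathcal E$ are equivariant, hence so is $\mathcal G$. Therefore $\mathcal G$ comes from a local system on the $T$-torsor $U_{B_1}\backslash C_1/U_{B_1}$ that becomes constant on the covering $t\mapsto t^n$. The group of this covering is abelian and killed by $n$. Also $n\ne0$ in $\Lambda$, since $n$ is the order of a root of unity in $\Lambda$. So $\mathcal G$ splits as required. ∎

## 3. The Mackey formula

**3.1.** Let $f_E:[E]\to[D]$ be induced by the inclusion. Call $K\in\mathcal D(S\times[E])$ *regular* (relative to $D$) if its stalks vanish outside $S\times E^{\rm reg}$. By 1.4(b), $q$ is an isomorphism over $E^{\rm reg}$, with inverse induced by the inclusion $E\subset D_P$. Hence
$$\operatorname{ind}_PK=f_{E!}K\quad\text{for regular }K.\tag{a}$$

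Now fix $(F,M,Q)$. A conjugate $Q'$ of $Q$ containing $Z_E$ contains a maximal torus of $L$, and $L\cap Q'$ is parabolic in $L$. So such conjugates form finitely many $L$-orbits, all closed. Let $\Omega$ be the set of those orbits for which $E\cap D_{Q'}\ne\emptyset$.

For $o\in\Omega$ choose $x\in H$ such that ${}^xQ\in o$ and $L\cap{}^xM$ contains a maximal torus of $H$. By 1.2, $E\cap{}^xF$ is a Levi coset. Put
$$R_o(K)={}^{x^{-1}}\bigl(\operatorname{ind}_{{}^xM\cap P}\ \operatorname{res}_{L\cap{}^xQ}K\bigr).$$
Here we restrict from $E$ to $E\cap{}^xF$, induce to ${}^xF$, and transport to $F$. We claim that
$$\operatorname{res}_Qf_{E!}K=\bigoplus_{o\in\Omega}R_o(K)\quad\text{for regular }K.\tag{b}$$

By base change, the left side is computed on the stack
$$\{(g,Q')\in E\times H/Q:\ {}^gQ'=Q'\}/L.$$
By 1.4(c), the inverse image of $K$ vanishes outside the locus $Z_E\subset Q'$. This locus is a disjoint union of closed pieces indexed by $\Omega$. So the left side of (b) is canonically a direct sum over $\Omega$.

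The piece indexed by $o$ is $(E\cap D_{{}^xQ})/(L\cap{}^xQ)$, and it maps to $[{}^xF]\cong[F]$ through $[E\cap{}^xF]$. Its summand is therefore the $!$-direct image of $K_1=\operatorname{res}_{L\cap{}^xQ}K$ under $[E\cap{}^xF]\to[{}^xF]$. By (a), it remains to see that $K_1$ is regular relative to ${}^xF$.

If $K_1$ has a nonzero stalk at $(s,g)$, then $\delta(gu)\neq0$ for some $u\in L\cap{}^xU_Q$. The element $g$ lies in the closure of the $L$-class of $gu$, so $\delta(g)\ne0$. Thus $1-\operatorname{Ad}g$ is invertible on the subspace ${}^x\mathfrak m/({}^x\mathfrak m\cap\mathfrak l)$ of $\mathfrak h/\mathfrak l$. This proves (b).

**3.2.** We now place an arbitrary $A\in\mathcal M(E)$ in a family that is generically regular. Let $\chi:E\to\bar E=\operatorname{Spec}\mathbf k[E]^L$ be the quotient map, and regard $\delta$ as a function on $\bar E$. Put
$$S=Z_E\times\bar E,\qquad S^0=Z_E\times\{\delta\ne0\}.$$
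Let $\iota:Z_E\times E\to S\times E$ be the closed embedding $\iota(z,g)=(z,\chi(zg),zg)$, and set
$$\tilde A=\iota_*(\Lambda[\dim Z_E]\boxtimes A)\in\mathcal M_S(E).$$

(a) *The object $\tilde A$ is minimal, and its restriction to $S^0$ is regular.*

The second assertion is clear. The functor $A\mapsto\tilde A$ is exact and preserves simple objects [BBD, 4.2.6]. If $A\ne0$, then $\tilde A$ does not vanish over $S^0$, by 1.4(a). So no composition factor of $\tilde A$ vanishes over $S^0$, which gives (a).

For any Levi coset $F$ define $\operatorname{sp}:\mathcal D(S\times[F])\to\mathcal D([F])$ as follows: restrict to $\{1\}\times\bar E\times[F]$, take the $!$-direct image to $[F]$, and shift by $[-\dim Z_E]$. Then $\operatorname{sp}\tilde A=A$. By 2.1, $\operatorname{sp}$ commutes with induction and restriction. It also commutes with transport by elements of $H$.

**Proposition 3.3.** (a) *For $P,P'$ adapted to $E$ there are canonical isomorphisms $\theta_{P'P}:\operatorname{ind}_P\to\operatorname{ind}_{P'}$ of functors on $\mathcal M(E)$, with $\theta_{P''P'}\theta_{P'P}=\theta_{P''P}$. We use them to identify these functors, and write $\operatorname{ind}_E^D$.*

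(b) *On $\mathcal M(D)$ the functors $\operatorname{res}_P$ are all isomorphic to one functor $\operatorname{res}_D^E$, which is both left and right adjoint to $\operatorname{ind}_E^D$.*

(c) *For $A\in\mathcal M(E)$ there is a functorial decomposition $\operatorname{res}_Q\operatorname{ind}_E^DA\cong\bigoplus_{o\in\Omega}R_o(A)$. As subobjects of the left side, the summands do not depend on $P$.*

By 3.2(a) and 2.3(a), the objects $\operatorname{ind}_P\tilde A$, $\operatorname{res}_Q\operatorname{ind}_P\tilde A$ and $R_o(\tilde A)$ are minimal.

Over $S^0$, 3.1(a) identifies both $\operatorname{ind}_P\tilde A$ and $\operatorname{ind}_{P'}\tilde A$ with $f_{E!}\tilde A$. The resulting isomorphism extends uniquely over $S$. Let $\theta_{P'P}$ be its image under $\operatorname{sp}$. Uniqueness of the extension gives functoriality and the composition rule. This proves (a), and (b) follows from 2.2.

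In the same way, the isomorphism 3.1(b) over $S^0$ extends uniquely over $S$, and $\operatorname{sp}$ turns it into (c). The summands are independent of $P$ because over $S^0$ they are defined in terms of $f_E$ alone. ∎

**3.4.** Let $x\in H$. Conjugation by $x$ carries the diagram of 2.1 for $P$ to the diagram for ${}^xP$, and on $[D]$ it is canonically isomorphic to the identity. This gives an isomorphism $\gamma_x:\operatorname{ind}_PA\to\operatorname{ind}_{{}^xP}{}^xA$.

Conjugation also carries $S,S^0,\tilde A,\operatorname{sp},f_E$ to their analogues for $({}^xE,{}^xA)$. Hence $\gamma_x$ commutes with the $\theta$'s and defines a functorial isomorphism
$$\gamma_x:\operatorname{ind}_E^DA\xrightarrow{\sim}\operatorname{ind}_{{}^xE}^D{}^xA.$$
It has the following properties.

(a) *We have $\gamma_{xy}=\gamma_x\gamma_y$. For $x\in L$, $\gamma_x$ is induced by the equivariance isomorphism $e_x:A\to{}^xA$.*

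(b) *The map $\operatorname{res}_Q(\gamma_x)$ carries the summand indexed by $o$ in 3.3(c) onto the summand indexed by ${}^xo$.*

(c) *If $E\subset F$, the transitivity isomorphism of 2.1 is compatible with the $\theta$'s and with $\gamma_x$ for $x\in M$.*

Statement (a), and the part of (c) concerning $\gamma_x$, hold already for the diagrams of stacks. By minimality, the rest can be checked on $\tilde A$ over $S^0$.

For (b), the map induced by $x$ on the fibre product in 3.1 is $(g,Q')\mapsto({}^xg,{}^xQ')$.

For (c), the family $\tilde A$ is the same for $F$ and for $D$. Let $f':[E]\to[F]$ be the natural map, and let $K$ be regular relative to $D$. The filtration $\mathfrak m/\mathfrak l\subset\mathfrak h/\mathfrak l$ shows that $K$ is regular relative to $F$, and that $f'_!K$ is regular relative to $D$. So all three maps $q$ involved are isomorphisms over the relevant loci. Under 3.1(a), transitivity becomes the identity $f_{F!}f'_!K=f_{E!}K$, in which no parabolic appears.

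## 4. Cuspidal pairs and twisted group algebras

**4.1.** A *cuspidal pair* $(E,A)$ consists of a Levi coset $E$ and a simple $A\in\mathcal M(E)$ whose restriction to every proper Levi coset of $E$ is zero. Put $X_A^D=\operatorname{ind}_E^DA$. In 3.3(c) only the terms with $E\subset{}^xF$ survive. Therefore:

(a) *$\operatorname{res}_D^FX_A^D$ is a direct sum of objects $X_{A'}^F$, where $(E',A')$ is $H$-conjugate to $(E,A)$ and $E'\subset F$.*

When $F=E$, the surviving orbits are the single points ${}^nQ$ with $n\in N_H(E)/L$. These points are distinct, since $N_H(L)\cap Q=L$. So
$$\operatorname{res}_D^EX_A^D\cong\bigoplus_{n\in N_H(E)/L}{}^{n^{-1}}A.\tag{b}$$

(c) *If the cuspidal pairs $(E,A)$ and $(E',A')$ are not $H$-conjugate, then $\operatorname{Hom}(X_A^D,X_{A'}^D)=0$.*

This space is $\operatorname{Hom}(\operatorname{res}_D^{E'}X_A^D,A')$. By adjunction, $A'$ receives no nonzero map from an object induced from a proper Levi coset of $E'$. Now apply (a).

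Let $\Gamma_A^D$ be the stabilizer of the isomorphism class of $A$ in the finite group $N_H(E)/L$. Consider the pairs $(n,\phi)$ with $n\in N_H(E)$ and $\phi:{}^nA\xrightarrow{\sim}A$. They form a group under $(n,\phi)(n',\phi')=(nn',\phi\circ{}^n\phi')$. Its quotient by $\{(x,e_x^{-1}):x\in L\}$ is a central extension $\hat\Gamma_A^D$ of $\Gamma_A^D$ by $\Lambda^*$. Let $\mathsf H_A^D$ be the corresponding twisted group algebra of $\Gamma_A^D$.

By 3.4(a), the assignment $(n,\phi)\mapsto\operatorname{ind}(\phi)\gamma_n$ defines a homomorphism $\mathsf H_A^D\to\operatorname{End}X_A^D$.

**Proposition 4.2.** *This homomorphism is an isomorphism. If $E\subset F$, the map $\operatorname{End}X_A^F\to\operatorname{End}X_A^D$ given by $\operatorname{ind}_F^D$ is the inclusion $\mathsf H_A^F\subset\mathsf H_A^D$ defined by $\Gamma_A^F\subset\Gamma_A^D$.*

By 3.4(b), the endomorphism attached to $(n,\phi)$ maps the summand of 4.1(b) indexed by $Q$ isomorphically onto the summand indexed by ${}^nQ$. So endomorphisms attached to distinct elements of $\Gamma_A^D$ are linearly independent. By adjunction and 4.1(b), $\dim\operatorname{End}X_A^D=|\Gamma_A^D|$. The last assertion follows from 3.4(c). ∎

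We write $\Phi_A^D=\operatorname{Hom}(X_A^D,-)$, a functor to right $\mathsf H_A^D$-modules. An object of $\mathcal M(D)$ is *of type $A$* if it is both a quotient and a subobject of finite sums of copies of $X_A^D$.

**Lemma 4.3.** (a) *The simple quotients and the simple subobjects of $X_A^D$ are the same, up to isomorphism.*

(b) *The functor $\Phi_A^D$ is fully faithful on objects of type $A$.*

(c) *It induces a bijection from simple objects of type $A$ to simple $\mathsf H_A^D$-modules.*

(d) *An object $K$ of type $A$ is semisimple if and only if $\Phi_A^D(K)$ is semisimple.*

We drop the indices. Let $\mathcal C$ be the full subcategory of objects $K\in\mathcal M(D)$ with $\operatorname{res}_D^EK$ semisimple. It contains $X$ by 4.1(b), and it is closed under finite sums and subquotients. The functor $\Phi(K)=\operatorname{Hom}(A,\operatorname{res}_D^EK)$ is exact on $\mathcal C$. For $K\in\mathcal C$, the space $\Phi(K)$ has the same dimension as $\operatorname{Hom}(\operatorname{res}_D^EK,A)=\operatorname{Hom}(K,X)$. This gives (a).

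For (b), let $K=X^m/R$ and $K'$ be of type $A$. Faithfulness is clear. Let $\psi:\Phi K\to\Phi K'$ be a module map. Its composite with the surjection $\mathsf H^m=\Phi(X^m)\to\Phi K$ equals $\Phi(u)$ for some $u:X^m\to K'$. By exactness, $\Phi(u(R))=0$. By (a), $\Phi$ kills no nonzero subobject of $K'$. So $u(R)=0$, and $u$ descends to a map $K\to K'$ inducing $\psi$.

For (c), let $K$ be a simple quotient of $X$. Any nonzero $u\in\Phi K$ is surjective, so $u\mathsf H=\Phi K$ by exactness. Thus $\Phi K$ is simple. Every simple module is a composition factor of $\Phi X=\mathsf H$, so it is of this form, again by exactness. Injectivity follows from (b).

In (d), one direction follows from (c). Conversely, if $\Phi K$ is semisimple, then (c) gives a semisimple $K'$ of type $A$ with $\Phi K'\cong\Phi K$. By (b), $K\cong K'$. ∎

**Theorem 4.4.** (a) *Every simple $K\in\mathcal M(D)$ is of type $A$ for a cuspidal pair $(E,A)$, which is unique up to $H$-conjugacy.*

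(b) *For such a $K$ we have $\operatorname{res}_D^FK=\bigoplus K_{A'}$. The sum is over the $M$-classes of pairs $(E',A')$ that are $H$-conjugate to $(E,A)$ and satisfy $E'\subset F$. The object $K_{A'}$ is of type $A'$, and $\Phi_{A'}^F(K_{A'})$ is the restriction to $\mathsf H_{A'}^F$ of the simple module $\Phi_{A'}^D(K)$. In particular, $\operatorname{res}_D^FK$ is semisimple if and only if all these restricted modules are semisimple.*

(c) *Let $E\subset F$ and let $K'\in\mathcal M(F)$ be simple of type $A$. Then $\operatorname{ind}_F^DK'$ is of type $A$, and*
$$\Phi_A^D(\operatorname{ind}_F^DK')\cong\Phi_A^F(K')\otimes_{\mathsf H_A^F}\mathsf H_A^D.$$

Choose $E$ minimal with $\operatorname{res}_D^EK\ne0$, and a simple subobject $A$ of this restriction. By exactness and transitivity, $(E,A)$ is cuspidal. By adjunction, $K$ is a quotient of $X_A^D$, so it is of type $A$ by 4.3(a). Uniqueness follows from 4.1(c). This proves (a).

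For (b), note that $K$ is the image of an endomorphism of $X_A^D$. So $\operatorname{res}_D^FK$ is the image of an endomorphism of the sum in 4.1(a). Group the terms of that sum by $M$-conjugacy. By 4.1(c) for $F$, the endomorphism preserves each group. Its image is therefore a sum of objects $K_{A'}$ of type $A'$. Using 4.1(c) again, and then adjunction, we get
$$\Phi_{A'}^F(K_{A'})=\operatorname{Hom}(X_{A'}^F,\operatorname{res}_D^FK)=\operatorname{Hom}(X_{A'}^D,K).$$
By 4.2 the module structure is the restricted one. The last assertion of (b) follows from 4.3(d).

For (c), write $K'$ as the image of some $h\in\mathsf H_A^F$. Then $\operatorname{ind}_F^DK'$ is the image of $h$ acting on $X_A^D$. By the exactness noted in the proof of 4.3, the two modules are $h\mathsf H_A^F$ and $h\mathsf H_A^D$. Since $\mathsf H_A^D$ is free over $\mathsf H_A^F$, (c) follows. ∎

## 5. Semisimplicity and Weyl groups

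**5.1.** Fix $(F,M,Q)$, a Borel $B\subset Q$, and a maximal torus $T\subset B\cap M$. Put $E_0=N_DB\cap N_DT=Td$, a Levi coset contained in $F$. The groups of the introduction are
$$W=N_H(E_0)/T,\qquad W_F=N_M(E_0)/T.$$
Let $\mathcal X$ be the character lattice of $T$. By [St, 1.32], $W$ acts faithfully on $\mathcal X^d\otimes\mathbf R$ as a reflection group, with simple reflections indexed by the $d$-orbits of simple roots. It preserves the lattice $\mathcal X^d$, so it is a Weyl group, and $W_F$ is a standard parabolic subgroup. By a *parabolic subgroup* of $W$ we mean any conjugate of a standard one.

(a) *Let $(E,A)$ be a cuspidal pair with $E\subset F$. There are a subgroup $N\subset W$ and a surjection $N\to\Gamma_A^D$ that carries $N\cap W_F$ onto $\Gamma_A^F$.*

Let $P\subset Q$ be adapted to $E$. After conjugating by $M$ we may assume $B\subset P$ and $T\subset L$. Some element of $E$ normalizes $T$ and $B\cap L$, hence also $B$. So $E_0=N_E(T)\cap N_E(B\cap L)$. Any $n\in N_H(E)$ can be multiplied by an element of $L$ so as to normalize $T$ and $B\cap L$, and it then normalizes $E_0$. Thus the stabilizer $N$ of $(E,A)$ in $W$ has the required property.

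**Lemma 5.2.** *Let $\Gamma$ be a parabolic subgroup of $W$. There is a cuspidal pair $(E_0,A)$ for which the inclusion $\mathsf H_A^F\subset\mathsf H_A^D$ is isomorphic to $\Lambda[\Gamma\cap W_F]\subset\Lambda[\Gamma]$, and for which all composition factors of $X_A^D$ and $X_A^F$ are character sheaves.*

Choose $\kappa\in\mathcal X^d$ with stabilizer $\Gamma$. Choose a prime $r>|W|$, different from $l$ and $\operatorname{char}\mathbf k$, that divides no nonzero $w\kappa-\kappa$ in $\mathcal X$. The function $td\mapsto\kappa(t)$ on $E_0$ is invariant under conjugation by $T$. Let $\mathcal L$ be the inverse image under this function of a Kummer local system of order $r$ on $\mathbf G_m$, and put $A=\mathcal L[\dim T]$.

The pair $(E_0,A)$ is cuspidal, because $E_0$ has no proper Levi coset. Up to shift, $X_A^D$ is $K(D_B,\pi^*\mathcal L)$, and similarly for $F$. This gives the last assertion.

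Kummer local systems are invariant under translation. So $w\in W$ fixes the class of $\mathcal L$ exactly when $w\kappa\equiv\kappa\bmod r\mathcal X$. Hence $\Gamma_A^D=\Gamma$ and $\Gamma_A^F=\Gamma\cap W_F$.

Fix a trivialization of $\mathcal L^{\otimes r}$. It is $T$-equivariant, since $T$ is connected. The pairs $(n,\phi)$ for which $\phi^{\otimes r}$ respects it define a subgroup of $\hat\Gamma_A^D$. This subgroup is a central extension of $\Gamma$ by $\mu_r(\Lambda)$, and it splits because $r\nmid|\Gamma|$. So $\hat\Gamma_A^D$ splits. ∎

For induction, the role of (R) is played by the following condition.

**(I)** *For each $i$, either $W_F^i=W^i$ or $|W^i|\ne0$ in $\Lambda$.*

**Lemma 5.3.** (a) *If* (R) *fails, there are a parabolic subgroup $\Gamma\subset W$ and a simple $\Lambda[\Gamma]$-module whose restriction to $\Gamma\cap W_F$ is not semisimple.*

(b) *If* (I) *fails, there is a parabolic subgroup $\Gamma\subset W$ whose permutation module on the cosets of $\Gamma\cap W_F$ is not semisimple.*

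Here $\operatorname{char}\Lambda=l$. Passing to a factor where the condition fails, we may assume that $W=W(R)$ for an irreducible reduced root system $R$, and that $W_F=W(R_F)$ for a proper parabolic subsystem $R_F$. (A parabolic subsystem is the intersection of $R$ with a subspace.) For parabolic subsystems we have $W(R')\cap W(R'')=W(R'\cap R'')$. We also use the following remark.

($*$) *In an irreducible root system, the roots outside a proper parabolic subsystem span the whole space.*

Indeed, their span is nonzero and is stable under every reflection.

We prove (a). Here $l$ divides $|W_F|$. We first choose a parabolic subsystem $R'\subset R_F$ of type $A_{l-1}$, and a root $\beta\notin R_F$ not orthogonal to $R'$.

Suppose $l$ is odd. Some component of $R_F$ has Weyl group of order divisible by $l$. As $R_F$ is proper, this component has one of the following types:

- $A_k$ with $l\le k+1$;
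- $B_k$, $C_k$ or $D_k$ with $l\le k$;
- $E_6$ with $l\le5$, or $E_7$ with $l\le7$.

In each case its diagram contains $A_{l-1}$. This gives $R'$, and ($*$) gives $\beta$.

Suppose $l=2$. The roots of $R$ of a given length form a root system of full rank. It is irreducible, except for the short roots of $B_n$ and the long roots of $C_n$ ($n\ge2$). Since the third case of (R) is excluded, there is $\alpha\in R_F$ such that the roots of $R$ of the same length as $\alpha$ form an irreducible system. Put $R'=\{\pm\alpha\}$. Applying ($*$) to that system gives $\beta$ of the same length as $\alpha$.

In both cases let $R''$ be the set of roots in the span of $R'$ and $\beta$, and put $\Gamma=W(R'')$. Then $R''$ is irreducible of rank $l$ and $R''\cap R_F=R'$. Hence $\Gamma\cap W_F=W(R')\cong S_l$.

For odd $l$, the type of $R''$ is $A_l$, $B_l$, $C_l$, $D_l$, or $E_7$ with $l=7$. For $l=2$ it is $A_2$ or $G_2$, since $\alpha$ and $\beta$ generate a system of type $A_2$. In every case the determinant of the Cartan matrix and its nonzero off-diagonal entries are prime to $l$.

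It follows that $V=\mathbf ZR''\otimes\Lambda$ is a simple $\Gamma$-module. Indeed, a nonzero vector $v$ pairs nontrivially with some simple coroot $\check a$. So the submodule generated by $v$ contains $v-s_av$, a nonzero multiple of $a$. It then contains the neighbours of $a$ in the diagram, and hence all simple roots.

We check that $V$ is not semisimple over $S_l$. If $l=2$, then $s_\alpha\beta=\beta\pm\alpha$, so $S_2$ acts nontrivially on $V$, which suffices. If $l$ is odd, then $V$ contains $\mathbf ZR'\otimes\Lambda$, because a base of $R'$ extends to a base of $R''$. This submodule is the hyperplane $\sum x_j=0$ in $\Lambda^l$. It contains the invariant vector $(1,\dots,1)$. It has no nonzero invariant linear form, because it is spanned by roots and each root is negated by a reflection. So it is not semisimple, and (a) follows.

We prove (b). Let $\Gamma$ be minimal among the parabolic subgroups of order divisible by $l$. The $W$-orbit of any root spans the whole space, so after conjugating we may assume $\Gamma\not\subset W_F$. By minimality, $\Gamma\cap W_F$ has order prime to $l$, so its index in $\Gamma$ is divisible by $l$. The augmentation of the permutation module then vanishes on the only invariant line, and so it does not split. ∎

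**Theorem 5.4.** *The following are equivalent.*

(i) *For every simple $K\in\mathcal M(D)$, the perverse sheaf $\operatorname{res}_D^FK$ is semisimple.*

(ii) *For every character sheaf $K$ on $D$, $\operatorname{res}_D^FK$ is a direct sum of character sheaves on $F$.*

(iii) *Condition* (R) *holds.*

By 2.5, (i) implies (ii).

Suppose (R) fails. Take $\Gamma$ and a simple module $V$ as in 5.3(a), and then $A$ as in 5.2. By 4.3(c), $V=\Phi_A^D(K)$ for a simple $K$ of type $A$. This $K$ is a character sheaf, and by 4.4(b) its restriction is not semisimple. Thus (ii) implies (iii).

Suppose (R) holds. According to its three cases put $N_0^i=W^i$, $\{1\}$ or $W_F^i$, and let $N_0=\prod N_0^i$. Then $N_0$ is normal in $W_F$, with index nonzero in $\Lambda$. It is also subnormal in $W$: in the third case use the chain $W_F^i\lhd\{\pm1\}^n\lhd W^i$.

Let $(E,A)$ be a cuspidal pair with $E\subset F$, and take $N$ as in 5.1(a). Let $\Gamma_0$ be the image of $N\cap N_0$ in $\Gamma_A^D$. Then $\Gamma_0$ is subnormal in $\Gamma_A^D$. It is contained in $\Gamma_A^F$, with index nonzero in $\Lambda$.

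Let $V$ be a simple $\mathsf H_A^D$-module, viewed as a representation of $\hat\Gamma_A^D$. By Clifford's theorem, applied along a subnormal chain, $V$ is semisimple over the preimage of $\Gamma_0$. Averaging projections over $\Gamma_A^F/\Gamma_0$ shows that $V$ is semisimple over $\mathsf H_A^F$. Now 4.4(a),(b) give (i). ∎

**Theorem 5.5.** *The following are equivalent.*

(i) *For every simple $K'\in\mathcal M(F)$, the perverse sheaf $\operatorname{ind}_F^DK'$ is semisimple.*

(ii) *For every character sheaf $K'$ on $F$, $\operatorname{ind}_F^DK'$ is a direct sum of character sheaves on $D$.*

(iii) *Condition* (I) *holds.*

By 2.5, (i) implies (ii).

Suppose (I) fails. Take $\Gamma$ as in 5.3(b) and $A$ as in 5.2. Let $K'$ be the character sheaf on $F$ corresponding to the trivial module of $\Gamma\cap W_F$. By 4.4(c) and 4.3(d), $\operatorname{ind}_F^DK'$ is not semisimple. Thus (ii) implies (iii).

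Suppose (I) holds, and let $N_0$ be the product of those $W^i$ that lie in $W_F$. For a cuspidal pair $(E,A)$ with $E\subset F$, define $\Gamma_0\subset\Gamma_A^F$ as in the previous proof. Now $\Gamma_0$ is normal in $\Gamma_A^D$, with index nonzero in $\Lambda$.

Let $V'$ be a simple $\mathsf H_A^F$-module. Over the preimage of $\Gamma_0$, the induced module is a sum of conjugates of $V'$, so it is semisimple by Clifford's theorem. By averaging it is semisimple over $\mathsf H_A^D$. Now 4.4(a),(c) and 4.3(d) give (i). ∎

**Corollary 5.6.** *Every simple object of $\mathcal M(D)$ is a direct summand of $X_A^D$ for some cuspidal pair $(E,A)$ if and only if $|W|\ne0$ in $\Lambda$. The same criterion holds when only character sheaves are considered.*

If $|W|\ne0$ in $\Lambda$, then every $\mathsf H_A^D$ is semisimple, by 5.1(a) with $F=D$. So every $X_A^D$ is semisimple by 4.3(d), and 4.4(a) applies.

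Otherwise take $\Gamma=W$ in 5.2, and let $K$ be the character sheaf corresponding to the trivial module. This module is not projective, so $K$ is not a summand of $X_A^D$. By the uniqueness in 4.4(a), it is not a summand of any $X_{A'}^D$. ∎
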